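\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{property}{Property}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{A simpler algorithm for the Euclidean shortest path in a polygonal domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that a Euclidean shortest path between two points of a planar polygonal domain can be found in $O(T+m(\lg m)(\lg n))$ time and $O(n)$ space.
The domain has $m$ obstacles and $n$ vertices, and $T$ is the time needed to triangulate it.
The proof in fact yields $O(T+m\lg m)$ time, which matches the optimal algorithm of Wang.
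We treat a constant number of narrow cones of directions separately.
For each cone, one plane sweep places $O(m)$ segments at which the wavefront is stopped, and Dijkstra's algorithm handles these segments as if they were vertices.
\end{abstract}

\section{Introduction}

Finding a shortest route that avoids a given set of obstacles is a basic problem of computational geometry.
This paper concerns the planar version, with polygonal obstacles and Euclidean length.
Mitchell \cite{Mitchell00} surveys its history.

Let the domain have $m$ obstacles and $n$ vertices, and let $T\ge n$ be the time to triangulate it.
Bar-Yehuda and Chazelle \cite{BC94} showed that $T=O(n+m\lg^{1+\delta}m)$ for every $\delta>0$, and Chan \cite{Chan26} recently obtained $T=O(n+m\lg m)$.
Most shortest path algorithms either search the visibility graph or simulate a wavefront.

The visibility graph can be built in $O(n\lg n+E)$ time, where $E$ is its number of edges (Ghosh and Mount \cite{GM91}), but $E$ may be quadratic in $n$.
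Kapoor, Maheshwari and Mitchell \cite{KMM97} decomposed the domain into corridors and obtained $O(n+m^2\lg n)$ time.

The wavefront method gave the first subquadratic bound, $O(n^{3/2+\delta})$, due to Mitchell \cite{Mitchell96}.
Hershberger and Suri \cite{HS99} achieved $O(n\lg n)$ time and space, and Wang \cite{Wang21} reduced the space to $O(n)$.
Inkulu, Kapoor and Maheshwari \cite{IKM10} announced $O(T+m(\lg m)(\lg n))$ time and $O(n)$ space.
Wang \cite{Wang23} later proved the optimal bound $O(T+m\lg m)$, also with $O(n)$ space.
His proof extends the conforming subdivision and the wavefront machinery of \cite{HS99} to convex chains, and adds tentative prune-and-search and a separate stage that reduces the space.

In this paper we prove the bound $O(T+m\lg m)$, and with it the theorem of \cite{IKM10}, without those tools.
What is new is the algorithm and its proof, not the bound.
Unlike \cite{HS99,Wang23}, we compute one shortest path and not the shortest path map.
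Besides the triangulation, we use only the funnel algorithm \cite{LP84}, heaps, and balanced trees that can be split and concatenated \cite{Tarjan83}.
Three observations account for the simplification.
\begin{enumerate}
\item We can choose $O(m)$ points that cut a shortest path into parts, each nearly parallel to one of a constant number of axes.
For a fixed axis, all waves travel from left to right and can be kept on vertical segments.
\item A sweep with a three-case rule chooses $O(m)$ such segments that can be processed once each, in Dijkstra order.
Waves are split and merged $O(m)$ times and are never copied, so linear space is automatic.
\item Convex chains can be cut to length about $n/m$. After that, each of the $O(m)$ computations on chains can be done by a plain scan.
\end{enumerate}

Several ingredients are borrowed.
Corridors are from \cite{KM88,KMM97}.
Treating the wavelets of a convex chain as one \emph{bunch} is from \cite{IKM10}, and related ideas appear in \cite{HSY13,Wang23}.
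The piecewise description of a wave goes back to Mitchell, Mount and Papadimitriou \cite{MMP87}.
From Hershberger and Suri \cite{HS99} we take the idea of stopping the wavefront at artificial segments, of waiting there for a time related to the length of the segment, and of storing it in trees with priorities.
Narrow cones were used by Yao \cite{Yao82}, and by Clarkson \cite{Clarkson87} for approximate shortest paths; here they cause no error.

The algorithm is deterministic and runs on a real RAM with square roots.
The input need not be in general position.

Section~\ref{sec:defs} simplifies the domain and defines waves.
Section~\ref{sec:outline} outlines the algorithm, and Section~\ref{sec:data} gives the data structure for waves.
Section~\ref{sec:events} describes the sweep and its event points.
Section~\ref{sec:merging} explains how waves are merged and passed on.
Section~\ref{sec:analysis} completes the analysis, and Section~\ref{sec:concl} concludes.

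\section{Definitions and Properties}
\label{sec:defs}

The domain $\cP$ is a closed simple polygon from which the interiors of disjoint polygonal obstacles have been removed.
We seek a shortest path in $\cP$ from $s$ to $t$, and write $d(s,t)$ for its length.
As in \cite{IKM10}, the points $s$ and $t$ are counted as obstacles, so $2\le m\le n$.
Put $r=\lceil n/m\rceil$.
Note that $O(m)$ steps of cost $O(r)$ take $O(n)$ time.

\paragraph{Corridors and Junctions}
The first lemma is standard \cite{KM88,KMM97}. We recall its proof.

\begin{lemma}\label{lem:corridor}
From a triangulation of $\cP$ we can compute in $O(n)$ time a polygonal region $\cF\subseteq\cP$ containing $s$ and $t$, and $O(m)$ paths in $\cP$ with endpoints in $\cF$, called \emph{links}, with the following properties.
\begin{enumerate}[(a)]
\item Some shortest path from $s$ to $t$ is a concatenation of links and paths in $\cF$.
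\item The boundary of $\cF$ has $O(n)$ edges and consists of $O(m)$ polygonal curves that meet only at their endpoints. Each curve turns only at reflex vertices of $\cF$, by at most $2\pi$ in total.
\end{enumerate}
\end{lemma}
\begin{proof}
Mark a triangle containing $s$ and one containing $t$.
In the dual graph, repeatedly delete unmarked nodes of degree one.
What remains has at most $m$ independent cycles and at most two leaves, hence $O(m)$ nodes of degree three.
These triangles and the marked ones are the \emph{junctions}.
The other remaining triangles form $O(m)$ paths, the \emph{corridors}.
Each corridor has two \emph{doors}, the diagonals that it shares with junctions.

A shortest path meets each diagonal in a connected set.
So it avoids the deleted triangles and crosses each corridor that it enters from door to door.
There it lies between the two shortest paths in the corridor that join corresponding endpoints of the doors.
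The funnel algorithm \cite{LP84} finds these two paths in time linear in the size of the corridor.
If they are disjoint, they and the doors bound an \emph{hourglass}.
Otherwise they bound a \emph{funnel} at each door, and their common part lies on every shortest path between the doors. We make this common part a link.

Let $\cF$ be the union of the junctions, the hourglasses, and the funnels with nonempty interior.
Each of these $O(m)$ polygons has at most four convex vertices, so it turns by at most $2\pi$ at its reflex vertices.
Cutting the boundary of $\cF$ at the convex vertices of these polygons gives (b).
\end{proof}

\paragraph{Corners and Flat Paths}
Let $\eps=1/32$, and fix $128$ equally spaced directions, the \emph{axes}.
When we work with one axis, we take it as the positive $x$-direction.

\begin{definition}
A polygonal path is \textbf{flat} for an axis if it moves to the right and all its slopes lie strictly between $-\eps$ and $\eps$.
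A direction is \textbf{critical} if, for some axis, it is vertical or has slope $\pm\eps$.
\end{definition}

Since $\pi/128<\arctan\eps$, every direction is flat for some axis.
We turn all axes by a small common angle so that no edge of $\cF$ has a critical direction.

\begin{definition}
The \textbf{corners} are $s$, $t$, the endpoints of the links and of the curves of Lemma~\ref{lem:corridor}(b), the vertices at which a curve turns through a critical direction, and every $r$-th vertex of each curve.
A \textbf{chain} is a part of the boundary of $\cF$ between consecutive corners.
\end{definition}

We turn the axes once more, by an angle too small to move a critical direction onto an edge, so that for each axis the corners have distinct abscissae.
Both angles can be found in $O(n+m\lg m)$ time, by scanning the edges and the sorted corners.
The definitions give the following.

\begin{property}\label{prop:chain}
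There are $O(m)$ corners and chains, and a chain has at most $r$ edges.
For each axis, a chain is $x$-monotone, and all its slopes lie in one of the intervals $(-\infty,-\eps)$, $(-\eps,\eps)$, $(\eps,\infty)$.
\end{property}

\begin{lemma}\label{lem:flat}
Some shortest path from $s$ to $t$ is a concatenation of links and of paths in $\cF$, each of which joins two corners, passes through no other corner, and is flat for some axis.
\end{lemma}
\begin{proof}
Take the path of Lemma~\ref{lem:corridor}(a) and cut its parts in $\cF$ at the corners.
A part without a bend is flat for some axis.
A bend occurs at a reflex vertex that is not a corner, and both directions of the path there lie between the directions of the two boundary edges.
Consecutive bends share a segment.
Hence all directions of a part with bends lie strictly between two consecutive critical directions.
The open cones of flat directions cover all directions and are bounded by critical ones, so one cone contains them all.
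\end{proof}

\paragraph{Waves}
Fix an axis.
A \emph{cell} is a region $R\subseteq\cF$ bounded by a vertical left side, a vertical right side, a floor and a ceiling.
The floor and the ceiling are segments or parts of chains.
A side may be a point, and the two sides may coincide.
We write $d_R$ for the shortest path distance in $R$. Shortest paths in a cell are $x$-monotone.

\begin{definition}
A \textbf{wave} is a continuous function $f$ on a vertical segment $I$ that is divided into finitely many \textbf{pieces}.
On each piece $f(q)=\omega+|uq|$, where the \textbf{origin} $u$ is not to the right of $I$, the segment $uq$ lies in $\cP$, and $\omega$ is the length of a known path from $s$ to $u$.
\end{definition}

Thus a wave is $1$-Lipschitz, and each of its values is the length of a path from $s$.
We need to create a wave on a single point, to evaluate a wave at a point, and to perform three further operations, which use up their arguments.
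\begin{itemize}
\item \textsc{Split}$(f,p)$ returns the restrictions of $f$ to the closed segments above and below $p$.
\item \textsc{Advance}$(f,R)$, where $I$ lies on the left side of the cell $R$, returns the wave
$q\mapsto\min_{p\in I}\,(f(p)+d_R(p,q))$ on the right side of $R$.
\item \textsc{Merge}$(f,g)$, where $f$ and $g$ have the same segment and $f-g$ is nondecreasing from bottom to top, returns $\min(f,g)$.
\end{itemize}

\section{Algorithm Outline}
\label{sec:outline}

For each axis, a sweep places $O(m)$ vertical segments in $\cF$, called \emph{screens}, and gives each screen $e$ a \emph{delay} $\lambda(e)\ge 0$.
The corners and the screens of all axes are the \emph{nodes}.
A corner $v$ counts as a segment with length $|v|=0$ and delay $\lambda(v)=0$.

Each node $z$ has a label $\ell(z)$, which is initially $0$ for $s$ and $\infty$ for the others.
We repeatedly process an unprocessed node with the smallest \emph{key} $\ell(z)+\lambda(z)$, and stop when $t$ is selected.
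Processing a corner sends a new wave toward the screens ahead of it.
Processing a screen merges the waves that were sent to it, and divides the result among the screens and corners ahead of it.
Waves that arrive at a node after it has been processed are ignored.

The label of a screen $e$ locates the arrival time of a shortest path only up to an error of $2|e|$.
The delays absorb this error.
We will have
\begin{equation}\label{eq:delay}
\lambda(e)+2|e|\;\le\;\lambda(z)+x(z)-x(e)
\end{equation}
whenever $e$ passes waves to $z$.
This inequality takes the place of nonnegative edge lengths in the usual proof for Dijkstra's algorithm.

\section{Data Structures}
\label{sec:data}

\subsection{Moving a Wave}

We first implement \textsc{Advance}$(f,R)$ without regard to speed.
A vertical line moves across $R$ from left to right and carries the list of pieces.
The \emph{angle} of a piece at a point $q$ is the angle, in $[-\pi/2,\pi/2]$, of the ray from its origin through $q$. At an end of the piece we take the one-sided limit.

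The ends of the pieces are called \emph{joints}.
At a joint $p$, let $\alpha$ be the angle of the piece below $p$, or of the floor edge leaving $p$ if $p$ is the lowest joint.
Let $\beta$ be the angle of the piece above $p$, or of the ceiling edge leaving $p$.
At the start, the parts of the left side of $R$ below and above $I$ count as floor and ceiling edges, with angles $-\pi/2$ and $\pi/2$.
The joint moves as follows.
\begin{enumerate}[(1)]
\item If $\alpha<\beta$, a new piece of length zero is opened. Its origin is $p$, and its $\omega$ is the current value at $p$. Its two ends move in the directions $\alpha$ and $\beta$.
\item If $\alpha\ge\beta$ and $p$ is the lowest or highest joint, it follows the floor or ceiling edge.
\item If $\alpha=\beta$ between two pieces, $p$ follows their common ray.
\item If $\alpha>\beta$ between two pieces, $p$ follows the curve on which their functions agree.
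This is a line or a branch of a hyperbola whose foci are the two origins.
Its direction is $(\alpha+\beta)/2$, and $\alpha>\beta$ holds all along it.
\end{enumerate}
A vertical motion is carried out at once.
A piece is deleted when its two ends run into each other, unless it is the only piece.
The rules are applied at the start, after each deletion, and at each vertex of the floor and the ceiling.
If $I$ is a point, we start with one piece that has this point as its origin.

\begin{lemma}\label{lem:rules}
This procedure computes \textsc{Advance}$(f,R)$.
It opens pieces only at the start and at vertices of $R$.
\end{lemma}
\begin{proof}
Every moving joint has $\alpha\ge\beta$.
When a piece is deleted, its angle lies between the angles of its two neighbors, so the new joint also has $\alpha\ge\beta$.
This proves the second claim, and shows that the procedure terminates.

The moving pieces define a continuous function $\Phi$ on $R$, which is $1$-Lipschitz on the region swept by each piece.
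Hence $\Phi(q)\le f(p)+d_R(p,q)$ for all $p\in I$.
For the converse, note that each end of a piece moves along a ray of that piece or into the piece.
So the segment from a point $q$ back toward the origin of its piece stays in the region swept by that piece, until it reaches $I$ or the origin.
At the origin we continue in the same way with the piece beside which this one was opened.
This traces a path in $R$ from $q$ to $I$ along which $\Phi$ decreases at unit rate.
It also shows that the segment from $q$ to its origin lies in $\cP$.
\end{proof}

Each new origin points to the origin of the piece beside which it was opened.
These pointers record the paths from $s$.

\subsection{Bunch Trees}

A joint between two pieces is \emph{straight} if it follows their common ray.
We group the pieces of a wave into \emph{bunches}.
A bunch is a run of at most $r$ consecutive pieces whose inner joints are all straight, and its two outer joints are its \emph{borders}.
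Two rays from one origin never meet, so a piece of a bunch is deleted only when a border runs over it.

A bunch is stored as an array of pieces and of the rays that separate them.
We do not update the array when pieces are deleted.
The surviving pieces can be found in $O(r)$ time from the positions of the borders.

With each border between two bunches we store its \emph{track}.
This is the curve that the border would follow under rules (3) and (4) if the two bunches were alone in the plane, up to the point where it has run over all pieces of one of them.
It has $O(r)$ arcs and is computed in $O(r)$ time, since each arc ends by deleting a piece.
A joint depends only on the two pieces next to it.
So the border follows its track as long as both bunches exist and neither gains a piece.

A bunch with two tracks stores its \emph{expiry}, the abscissa at which the tracks run into each other, or $\infty$ if they do not.
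A simultaneous scan of the two tracks finds it in $O(r)$ time.
The bunches of a wave are the leaves of a balanced tree, in which each node stores the least expiry below it.
After any local change we recompute the $O(1)$ tracks and expiries concerned.

\begin{lemma}\label{lem:data}
Any sequence of $N$ operations on waves takes $O(N(r+\lg N))$ time and $O(Nr)$ space.
\end{lemma}
\begin{proof}
We show that each operation creates $O(1)$ bunches, and costs $O(r+\lg N)$ plus the same amount for each bunch that it removes.

To evaluate a wave at $q$, we descend the tree, comparing $q$ with borders, and then scan one bunch.
The position of a border is read from its track with a cursor.
Waves move only to the right, so the cursor does too, and its steps are charged to the construction of the track.
\textsc{Split} locates its point in the same way, cuts one bunch in two, and splits the tree.

For \textsc{Merge}, let $p$ be the lowest point with $f(p)\ge g(p)$, or the top of the segment if there is none.
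The result is $f$ below $p$ and $g$ above $p$.
We compare $f$ and $g$ at the borders of $f$ from the top down until $f<g$, and at the borders of $g$ from the bottom up until $f\ge g$.
Each comparison, apart from $O(1)$ of them, identifies a bunch that the result does not use, and we remove it.
Now $p$ is confined to one bunch of each wave, and a scan finds it.
If $p$ is an end of the segment, we return one of the two waves.
Otherwise $f(p)=g(p)$. We split both waves at $p$, concatenate the two useful parts, and apply the rules to the new joint.

\textsc{Advance} proceeds in rounds.
In a round we simulate only the three lowest and the three highest borders, using rules (1)--(4).
A piece opened at the floor or the ceiling is added to the outermost bunch, which may exceed size $r$ for the time being.
All other borders follow their tracks.
The round ends when one of the two lowest or two highest bunches vanishes, when the line reaches the least expiry of the other bunches, or when it reaches the right side of $R$.
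In the first two cases we remove the bunch and start a new round.

Each step of the simulation takes constant time, and either passes a vertex of $R$ or deletes a piece from one of six bunches.
By Lemma~\ref{lem:rules} the whole operation opens $O(r)$ pieces.
So a round costs $O(r+\lg N)$.
At the end we cut the two outermost bunches into $O(1)$ bunches of size at most $r$.

There are $O(N)$ operations and rounds in all, and each allocates $O(r)$ space.
\end{proof}

\section{Event Points}
\label{sec:events}

We now place the screens for one axis.
A vertical line sweeps $\cF$ from \emph{right to left}.
It meets $\cF$ in segments, called \emph{slots}.
A slot keeps the same floor chain and ceiling chain until it touches a corner, where it ends.
There are $O(m)$ slots in all.

Each slot is divided into an alternating sequence of closed intervals, the \emph{shadows} and the \emph{gaps}.
Their common endpoints are \emph{walls}.
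As the line moves left, the upper wall of a shadow rises at rate $\eps$ and its lower wall sinks at rate $\eps$.
So a flat path, which travels to the right, can pass from a shadow into a gap but cannot cross a wall the other way.

A shadow $A$ has a \emph{width} $w(A)$, which is its length, and a \emph{credit} $c(A)$, which grows at rate $1$.
The credit measures how much error the nodes ahead of $A$ can still absorb in~\eqref{eq:delay}.
We use three steps; see Figure~\ref{fig:catch}.
\begin{itemize}
\item To \emph{cast} a shadow from a point $p$ is to create a shadow of width zero at $p$, with two walls. We call $p$ its \emph{tip}.
If there is no gap on one side of it, we insert a gap of length zero there.
\item To \emph{join} two touching shadows is to replace them by their union, with the smaller of their credits.
\item To \emph{catch} a shadow $A$ is to place a screen $e$ on its current interval, with $\lambda(e)=c(A)-2w(A)$.
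We replace $A$ by a gap, and cast a shadow of credit $\lambda(e)$ from each endpoint of $e$.
\end{itemize}

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=1.15,yscale=0.75]
\filldraw[fill=gray!25] (9,0)--(5,1)--(5,-1)--cycle;
\fill[gray!25] (5,1)--(0,2.25)--(0,-2.25)--(5,-1)--(1,0)--cycle;
\draw (0,2.25)--(5,1)--(1,0)--(5,-1)--(0,-2.25);
\draw[dotted] (1,-2)--(1,2);
\draw[ultra thick] (5,-1)--(5,1) node[above] {$e$};
\draw[dashed] (0,0.6)--(9,0);
\fill (9,0) circle (2pt) node[right] {$v$};
\node at (3.9,-0.2) {gap};
\node at (2.1,-1.05) {shadow};
\node at (6,-0.25) {shadow};
\end{tikzpicture}
\caption{The shadow cast from a corner $v$ is caught on a screen $e$.
The shadows cast from the endpoints of $e$ are joined at the dotted line.
The dashed path is flat. Slopes are exaggerated.}
\label{fig:catch}
\end{figure}

There are three types of event points. At equal abscissae, Type-I goes first.

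\begin{description}
\item[Type-I] \emph{The line reaches a corner $v$.}
In each slot that ends at $v$, we \emph{choose} a gap containing $v$.
If there is none, we catch a shadow containing $v$ and choose the new gap.
We cut the sequence of the slot at $v$, inside the chosen gap, and drop any resulting part of length zero.
At most one part above $v$ and one part below $v$ remain. Each is inherited by the new slot that contains it.
In each slot that begins at $v$, we cast a shadow of credit $0$ from $v$.

\item[Type-II] \emph{An outermost wall is about to leave its slot.}
We remove the wall, together with the gap or shadow of length zero between it and the chain.

\item[Type-III] \emph{A gap between two shadows closes.}
Call the shadows $A$ and $B$, where $c(A)\ge c(B)$.
\begin{enumerate}[(a)]
\item If $c(B)\ge 6(w(A)+w(B))$, join them.
\item Otherwise, if $c(A)-2w(A)\ge c(B)$, catch $A$, and join $B$ with the new shadow that touches it.
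\item Otherwise, join them and catch the union.
\end{enumerate}
\end{description}

\begin{lemma}\label{lem:credit}
Between events, widths grow at rate at most $2\eps$, and every shadow satisfies $c\ge 6w$.
All delays are nonnegative.
\end{lemma}
\begin{proof}
A shadow touches the floor only after its lower wall has left through the floor.
At that point the floor sinks more slowly than a wall, and by Property~\ref{prop:chain} it does so up to its end.
There the shadow is caught or dropped.
The ceiling is symmetric, and the first claim follows.

As $12\eps<1$, the inequality $c\ge6w$ persists between events.
Catching a shadow that satisfies it gives a nonnegative delay, and the new shadows have width zero.
Case (a) preserves the inequality by its test.
In case (b) the joined shadow has the width and credit of $B$.
In case (c) we have $c(B)>c(A)-2w(A)\ge4w(A)$ and $c(B)\ge6w(B)$, so the delay $c(B)-2w(A)-2w(B)$ is nonnegative.
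\end{proof}

\begin{lemma}\label{lem:count}
The sweep has $O(m)$ events and takes $O(n+m\lg m)$ time and $O(n)$ space.
\end{lemma}
\begin{proof}
The number of shadows increases only at Type-I events, by $O(m)$ in total.
Case (a) decreases it, so case (a) occurs $O(m)$ times.

Call a shadow \emph{heavy} if $c<14w$.
As $28\eps<1$, no shadow becomes heavy between events, and only case (a) adds a heavy shadow.
In case (c) we have $c(B)<6(w(A)+w(B))$ and $c(A)<c(B)+2w(A)$.
So $A$ is heavy if $w(A)\ge w(B)$, and $B$ is heavy otherwise.
Thus case (c) destroys a heavy shadow, and it occurs $O(m)$ times.

Call a pair of consecutive shadows \emph{bad} if the smaller credit is less than six times the sum of the widths.
As $24\eps<1$, no pair becomes bad between events.
Type-I events and cases (a) and (c) create $O(m)$ bad pairs in total, and Type-II events create none.
Case (b) removes the bad pair $A,B$, and we claim that it creates none.
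In effect it leaves $B$ unchanged and replaces $A$ by a shadow $A'$ of width $0$ and credit $c(A)-2w(A)\ge c(B)$.
The pair $A',B$ is not bad, because $c(B)\ge6w(B)$.
In the pair formed with the other neighbor of $A$, the smaller credit falls by at most $2w(A)$, while six times the sum of the widths falls by $6w(A)$.
So that pair does not become bad.
Hence case (b) occurs $O(m)$ times.

These events create $O(m)$ walls, and each Type-II event removes one.

We keep the chains that cross the line, and the sequence of each slot, in balanced trees, and the events in a heap.
Each chain has a cursor that follows the line.
When an outermost wall or a chain of a slot changes, we find the next Type-II event by scanning the chain in $O(r)$ time.
The total time is $O(m(r+\lg m))$.
\end{proof}

It is convenient to give gaps short lives.
Whenever a shadow next to a gap is created or destroyed, we end the gap and let a copy of it continue.
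The two halves of a gap chosen at a Type-I event are likewise new gaps.
In both cases the old gap, which lies to the right, is the \emph{successor} of the new ones, and they are its \emph{predecessors}.
There are still $O(m)$ gaps.
Each gap now sweeps out a cell, for which we use the same name, and has at most one shadow below it and one above it.

Follow the successors of a gap $G$ to the right.
If they end at a screen $e$, we call $G$ \emph{live} and $e$ \emph{the screen of $G$}.
Otherwise they end at a gap of length zero that was inserted beside a tip, and $G$ is \emph{dead}.
For a point $p$, let
\[
W(p)=\{q:\ |y(q)-y(p)|<\eps\,(x(p)-x(q))\}
\]
be the open wedge from which flat paths can approach $p$.

\begin{lemma}\label{lem:gap}
If $G$ is live and has screen $e$, then the horizontal segment from any point of $G$ to the line of $e$ lies in $G$ and its successors, and ends on $e$. In particular, the sides of $G$ are no longer than $e$.
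If $G$ is dead and its successors end at the tip $p$, then $G$ is disjoint from $W(p)$.
\end{lemma}
\begin{proof}
Suppose that the lower end of a gap is a wall, and follow this end to the left through predecessors.
It may remain a wall, or jump up to a corner and continue as a wall.
It may also be replaced by the floor at a Type-II event.
Then the floor rises faster than a wall, and by Property~\ref{prop:chain} it does so up to its end, where the gap is cut or dropped.
So the lower end always rises at rate at least $\eps$.
Upper ends are symmetric.
Both ends of the gap created at a screen are walls, which gives the first claim.
The end of an inserted gap that faces its tip is a wall, which gives the second.
\end{proof}

\begin{definition}
The \textbf{targets} of a shadow are the screens of the live gaps next to it during its life, the corner from which it was cast (if any), and the targets of the two shadows that were joined to form it (if any).
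The targets of a screen are those of the shadow that it caught.
\end{definition}

\begin{lemma}\label{lem:delay}
Inequality~\eqref{eq:delay} holds for every screen $e$ and every target $z$ of $e$.
\end{lemma}
\begin{proof}
We show that $c(A)\le\lambda(z)+x(z)-x$ for every target $z$ of a shadow $A$, where $x$ is the abscissa of the sweep line.
Both sides grow at rate $1$, and all gaps on one side of $A$ have the same screen, if any.
So it suffices to check the inequality when $A$ is created.

A shadow cast from a corner has credit $0$, and delays are nonnegative.
A join takes the smaller credit and adds no target.
A shadow cast from an endpoint of a screen $e'$ has credit $\lambda(e')$.
One of its targets is $e'$, for which equality holds.
Any other is a target of the shadow caught on $e'$, whose credit was at least $\lambda(e')$.

When $A$ is caught on $e$, we have $c(A)=\lambda(e)+2|e|$ and $x=x(e)$, which gives~\eqref{eq:delay}.
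\end{proof}

\section{Merging}
\label{sec:merging}

We can now say how nodes are processed.
Waves move from left to right, so they meet the events of the sweep in reverse order.

A wave that is to wait for a screen is \emph{deposited} on a side of a gap $G$.
If $G$ is dead, or its screen has been processed, we discard the wave.
Otherwise let $e$ be the screen of $G$, let $f$ be the wave, and let $p$ be an endpoint of its segment. We set
\begin{equation}\label{eq:label}
\ell(e)\leftarrow\min\{\ell(e),\ f(p)+x(e)-x(p)+|e|\}.
\end{equation}

\paragraph{Processing a corner $v$}
Let $f_v$ be the wave on the point $v$ with value $\ell(v)$.
For every axis, we deposit such a wave in each gap that was chosen at the Type-I event of $v$.
For every link at $v$, we lower the label of its other end to $\ell(v)$ plus the length of the link, if that is smaller.

\paragraph{Processing a screen $e$}
We first \emph{collect} a wave on the right side of each gap $G$ whose screen is $e$, treating predecessors first.
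The gap has up to five inputs, in this order:
\begin{enumerate}[(i)]\itemsep 0pt
\item the deposit of the shadow below $G$;
\item the wave collected for its lower (or only) predecessor;
\item the deposit of a corner;
\item the wave collected for its upper predecessor;
\item the deposit of the shadow above $G$.
\end{enumerate}
Inputs (ii)--(iv) lie on the left side of $G$, and we advance each of them through $G$.
Inputs (i) and (v) already lie on the right side.
We then merge the inputs in the listed order, skipping those that are absent.
The last gap yields a wave $f_e$ on $e$.

Next we \emph{distribute} $f_e$, by handing it to the shadow that was caught on $e$.
A shadow $A$ that receives a wave advances it through the cells formed by $A$ together with the gaps next to it.
A new cell starts wherever one of these gaps starts or ends.
Whenever the wave reaches the right side of such a gap, we split off the part on that side and deposit it in the gap.
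At the right end of $A$, there are three cases.
If $A$ was formed by a join, we split the wave at the point of joining and hand the parts to the two shadows.
If $A$ was cast from a corner $v$, we lower $\ell(v)$ to the value of the wave at $v$, if that is smaller.
If $A$ was cast from an endpoint of a screen, nothing remains to be done.

\begin{lemma}\label{lem:monge}
Every \textsc{Merge} in this procedure satisfies its precondition.
\end{lemma}
\begin{proof}
Let $\sigma$ be the right side of a gap $G$.
We claim that each input, once it is on $\sigma$, has the form
\[
q\mapsto\min_{p\in X}\,(h(p)+d_G(p,q))
\]
for some function $h$.
Here $X$ is the floor of $G$ for input (i), a part of the left side for (ii)--(iv), and the ceiling for (v).

For (ii)--(iv) this is the definition of \textsc{Advance}.
Consider (i).
When $G$ starts, the wave of the shadow below it lies at or below the floor of $G$.
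So every path that contributes to the deposit has a last point on this floor, and runs in $G$ from there on.
Conversely, a shortest path in $G$ from the floor to $\sigma$ lies in the cells through which the wave is advanced, and no split on the other side of the shadow cuts it off.
The claim follows, with $h(p)$ the least value with which the wave reaches $p$.
Input (v) is symmetric.

The sets $X$ occur in the listed order along the boundary of $G$, from the bottom of $\sigma$ around to its top.
Let $f$ be the minimum of the first few inputs, let $g$ be the next one, and let $q_1$ lie below $q_2$ on $\sigma$.
The paths in $G$ that realize $f(q_2)$ and $g(q_1)$ must meet.
Exchanging their tails gives $f(q_1)+g(q_2)\le f(q_2)+g(q_1)$.
So $f-g$ is nondecreasing.
\end{proof}

\begin{lemma}\label{lem:upper}
When a node $z$ is processed, $f_z\le\ell(z)$ everywhere on $z$.
\end{lemma}
\begin{proof}
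For a corner this is the definition.
For a screen $e$, consider the wave $f$ and the point $p$ that determined $\ell(e)$ in~\eqref{eq:label}.
By Lemma~\ref{lem:gap}, the horizontal segment from $p$ to $e$ lies in the gaps through which we collect.
So $f_e$ is at most $f(p)+x(e)-x(p)$ at one point of $e$, and $f_e$ is $1$-Lipschitz.
\end{proof}

\section{More Analysis}
\label{sec:analysis}

Fix a shortest path $\Pi$ from $s$ to $t$ as in Lemma~\ref{lem:flat}.
For a point $q$ on $\Pi$, let $D(q)$ be the length of $\Pi$ from $s$ to $q$.

\begin{lemma}\label{lem:follow}
There are nodes $s=z_0,z_1,\dots,z_k=t$ and points $q_i\in z_i$, in order along $\Pi$, such that the following hold for each $i<k$.
\begin{enumerate}[(a)]
\item $D(q_i)+\lambda(z_i)+2|z_i|\le D(q_{i+1})+\lambda(z_{i+1})$.
\item Suppose that $z_i$ is processed before $z_{i+1}$, and that $f_{z_i}(q_i)\le D(q_i)$.
Then from that moment on $\ell(z_{i+1})\le D(q_{i+1})+2|z_{i+1}|$.
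Moreover, $f_{z_{i+1}}(q_{i+1})\le D(q_{i+1})$ when $z_{i+1}$ is processed.
\end{enumerate}
\end{lemma}
\begin{proof}
The two ends of a link clearly satisfy (a) and (b).
Consider a part of $\Pi$ from a corner $u$ to a corner $v$ that is flat for some axis.
We follow it to the right, undoing the events of the sweep, and keep track of a gap or shadow that contains the current point.
We start in the gap chosen at $u$ in the slot that the path enters.

Once in a gap, a flat path stays in that gap and its successors.
It cannot end there, because just before $v$ it lies in $W(v)$ and hence inside a shadow.
The gap cannot be dead.
Indeed, the path would then reach the tip $p$ at which the successors end, and it would do so from within $W(p)$, contrary to Lemma~\ref{lem:gap}.
(The tip is not $u$ itself, because Type-I events go first.)
So the path reaches the screen of the gap.
This screen is the next node $z_i$, and $q_i$ is the point where the path meets it.

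At $q_i$ the path enters the shadow caught on $z_i$.
From a shadow it either crosses a wall into a gap or reaches the right end of the shadow.
In the latter case there are three possibilities.
\begin{itemize}\itemsep 0pt
\item The shadow was formed by a join. Then the path continues in one of the two parts.
\item It was cast from an endpoint of a screen. Then the path is on the right side of the gap created at that screen, and we regard it as having entered this gap.
\item It was cast from a corner. Then this corner is $v$, and $v$ is the next node.
\end{itemize}
If several joins take place at $v$ itself, we always take the part that leads to the shadow cast from $v$.
There is such a part, since a shadow of credit $0$ is never caught at a Type-III event.

Thus the node after $u$ is the screen of a gap chosen at $u$, and the node after each screen is one of its targets.
Claim (a) holds at $u$ because delays are nonnegative.
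It holds at a screen by Lemma~\ref{lem:delay}, since $D(q_{i+1})-D(q_i)\ge x(z_{i+1})-x(z_i)$.

For (b), note that the path lies in the cells through which $f_{z_i}$ is distributed, and that every split leaves its current point in the part that we follow.
So the value of the wave along the path is at most $D$.
If $z_{i+1}=v$, this gives $\ell(v)\le D(v)$, as required.
Otherwise $z_{i+1}$ is a screen $e$.
Then a wave $f$ is deposited in a gap whose screen is $e$, and $f(p)\le D(p)$ at a point $p$ of the path.
By Lemma~\ref{lem:gap} the segment of $f$ has length at most $|e|$, so~\eqref{eq:label} gives
\[
\ell(e)\le D(p)+|e|+x(e)-x(p)+|e|\le D(q_{i+1})+2|e|.
\]
From $p$ to $q_{i+1}$ the path lies in the gaps through which $f_e$ is collected.
Hence $f_e(q_{i+1})\le D(q_{i+1})$.
\end{proof}

\begin{lemma}\label{lem:exact}
The algorithm selects $t$, and at that time $\ell(t)=d(s,t)$.
\end{lemma}
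\begin{proof}
We show by induction on time that $f_{z_i}(q_i)\le D(q_i)$ whenever a node $z_i$ is selected.
This holds for $z_0=s$, which is selected first.
Let $z_i$ be selected, where $i>0$, and let $z_{j-1}$ be the last node among $z_0,\dots,z_{i-1}$ that has already been processed.
Lemma~\ref{lem:follow}(b) applies to $z_{j-1}$ and $z_j$.
If $j=i$, it gives the claim.
Otherwise $z_j$ is still unprocessed, so its key is at least that of $z_i$.
By Lemma~\ref{lem:follow}(b), followed by repeated use of (a),
\[
\ell(z_i)+\lambda(z_i)\le\ell(z_j)+\lambda(z_j)\le D(q_j)+2|z_j|+\lambda(z_j)\le D(q_i)+\lambda(z_i).
\]
So $\ell(z_i)\le D(q_i)$, and Lemma~\ref{lem:upper} gives the claim.

As long as $t$ has not been selected, the node that follows the last processed $z_i$ has a finite key.
Hence $t$ is eventually selected, and then $\ell(t)\le D(t)=d(s,t)$.
Equality holds because the label of a corner is the length of a path from $s$.
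\end{proof}

\begin{theorem}\label{thm:main}
Given a triangulation of $\cP$, a Euclidean shortest path from $s$ to $t$ can be computed in $O(n+m\lg m)$ time and $O(n)$ space.
Including the triangulation, the time is $O(T+m\lg m)$, and in particular $O(T+m(\lg m)(\lg n))$.
\end{theorem}
\begin{proof}
The preparation in Section~\ref{sec:defs} and the $128$ sweeps take $O(n+m\lg m)$ time and $O(n)$ space, by Lemmas~\ref{lem:corridor} and~\ref{lem:count}.
They produce $O(m)$ nodes, shadows and gaps.

Each node is processed at most once.
So each gap is collected at most once, and each shadow receives at most one wave.
A gap lies next to at most two shadows.
Hence there are $O(1)$ wave operations and label updates for each shadow, gap and link, and $O(m)$ in all.
The operations are legal by Lemma~\ref{lem:monge}.
By Lemma~\ref{lem:data} they take $O(m(r+\lg m))=O(n+m\lg m)$ time and $O(mr)=O(n)$ space.
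A heap of nodes adds $O(m\lg m)$ time.

By Lemma~\ref{lem:exact}, the algorithm finds $d(s,t)$.
Each corner remembers the link or the origin that gave it its label.
Following these pointers and those of the origins back from $t$ yields a path of length $d(s,t)$ in $O(n)$ time.
\end{proof}

\section{Conclusions}
\label{sec:concl}

One sweep for each cone of directions, followed by one run of Dijkstra's algorithm, finds a Euclidean shortest path in $O(T+m\lg m)$ time and $O(n)$ space.
With the triangulation of \cite{Chan26}, the total time is the optimal $O(n+m\lg m)$.
We have not tried to reduce the number of axes.
It would be interesting to know whether screens also lead to a short construction of the shortest path map.

\end{document}
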